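\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rr}{\mathsf r}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Navier--Stokes--BGK system with finite mass and energy]{Global weak solutions of the Navier--Stokes--BGK system for all data of finite mass and energy}
\author{Claude}
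\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the BGK equation coupled by a drag force to the incompressible Navier--Stokes equations on the three-dimensional torus has a global weak solution for every initial state of finite mass and finite energy. No $L^p$ bound with $p>1$, no entropy bound and no higher moment is assumed. The solution satisfies the energy inequality, and it propagates $L^p$ norms and entropy whenever these are initially finite. A rearrangement estimate for the local Maxwellian takes the place of the $H$-theorem. The main step is to show that the fluid cannot pass energy to a vanishing mass of particles with unbounded velocities. Such energy would be distributed along straight lines, and we prove that the work of the drag force cannot concentrate on lines with the required sign.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the particle--fluid system
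\begin{equation}\label{sys}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot((u-v)f)=\cM(f)-f,\\
&\pa_tu+u\cdot\nabla_xu+\nabla_xp-\mu\Delta_xu=F:=\int_{\R^3}(v-u)f\,dv,\\
&\nabla_x\cdot u=0,
\end{aligned}
\end{equation}
with $(f,u)|_{t=0}=(f_0,u_0)$. The unknowns are the particle distribution $f(t,x,v)\ge0$ on $\Omega:=\T^3\times\R^3$, where $\T^3=\R^3/\Z^3$, the fluid velocity $u(t,x)$ and the pressure $p(t,x)$. The viscosity $\mu$ is a positive constant. Collisions relax $f$ towards
\[
\cM(f)=\frac{\rho_f}{(2\pi T_f)^{3/2}}\exp\Big(-\frac{|v-U_f|^2}{2T_f}\Big),
\]
where
\[
\big(\rho_f,\ \rho_fU_f,\ 3\rho_fT_f\big)=\int_{\R^3}\big(1,\ v,\ |v-U_f|^2\big)f\,dv .
\]
We put $\cM(f)=0$ where $\rho_f=0$. Elsewhere $T_f>0$, because $f(t,x,\cdot)$ is a function. Thus $\cM(f)$ and $f$ have the same moments against $1$, $v$ and $|v|^2$.

Choi and Yun \cite{CY} obtained global weak solutions of \eqref{sys} under the assumptions
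\begin{equation}\label{CYhyp}
f_0\in L^\infty(\Omega),\qquad \int_{\R^3}|v|^2f_0\,dv\in L^\infty(\T^3),\qquad u_0\in L^2(\T^3).
\end{equation}
The basic a priori bounds for \eqref{sys}, however, involve only the mass and the energy. We show that these two quantities suffice.

\medskip
\noindent{\bf Earlier work on particle--fluid systems.}
Without collisions, weak solutions for bounded $f_0$ were constructed in \cite{Ham,BDGM,Yu}, and in \cite{CKL} with a Fokker--Planck term. In the Fokker--Planck case, boundedness was recently relaxed to $L^{1+\e}$ by Dechicha and Hmidi \cite{DH}, and to finite entropy by Dechicha \cite{Dec}. Choi and Shvydkoy \cite{CSh} treat finite-energy data for a compressible fluid with a locally averaged drag force. None of these models contains a local Maxwellian, so none requires compactness of the local temperature. For BGK collisions, strong solutions with an inhomogeneous or compressible fluid are known locally in time \cite{CLY,CJ}. We know of no global large-data result for \eqref{sys} beyond \eqref{CYhyp}.

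\medskip
\noindent{\bf Earlier work on the BGK model.}
For the equation of Bhatnagar, Gross and Krook \cite{BGK} in the whole space, Perthame \cite{P} proved global existence for data with finite mass, energy, entropy and second spatial moment. He obtained compactness of the temperature from velocity averaging and from a local gain of a third velocity moment, which is due to dispersion. Bounds for $\cM(f)$ in $L^\infty$ and in $L^p$ are due to Perthame and Pulvirenti \cite{PP} and to Zhang and Hu \cite{ZH}. Choi and Song \cite{CSo} recently constructed renormalized solutions in a slab for the collision frequency $\rho_f$ and data of finite mass, energy and entropy. They control the energy tails by propagating a de la Vall\'ee Poussin weight.

\subsection{Main result}
The following notation is used throughout.
\begin{itemize}
\item $L^1_2$ is the space of functions on $\Omega$ with $\int_\Omega(1+|v|^2)|f|<\infty$.
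\item $\mathcal H$ and $\mathcal V$ consist of the divergence-free fields in $L^2(\T^3)$ and in $H^1(\T^3)$.
\item $M_2f=\int_\Omega|v|^2f$, \ $E(f,u)=\frac12M_2f+\frac12\|u\|_{L^2}^2$, \ $H(f)=\int_\Omega f\ln f$.
\item $L^a_tL^b_x$ stands for $L^a(0,T;L^b(\T^3))$. Integrals with no indicated measure are taken with respect to Lebesgue measure. The constant $C$ may change from line to line.
\end{itemize}

\begin{definition}\label{def}
A pair $(f,u)$ is a global weak solution of \eqref{sys} if, for every $T>0$,
\begin{itemize}
\item[(i)] $0\le f\in L^\infty(0,T;L^1_2)$ and $|u-v|^2f\in L^1((0,T)\times\Omega)$;
\item[(ii)] $u\in L^2(0,T;\mathcal V)$, and $u$ is weakly continuous from $[0,T]$ to $\mathcal H$;
\item[(iii)] for every $\phi\in C_c^\infty([0,T)\times\Omega)$,
\[
\int_\Omega f_0\phi(0)+\int_0^T\!\!\int_\Omega f\big(\pa_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi\big)+(\cM(f)-f)\phi=0;
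\]
\item[(iv)] for every divergence-free $\psi\in C_c^\infty([0,T)\times\T^3)$,
\[
\int_{\T^3}u_0\cdot\psi(0)+\int_0^T\!\!\int_{\T^3}u\cdot\pa_t\psi-\mu\nabla u:\nabla\psi+(F-u\cdot\nabla u)\cdot\psi=0 .
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $0\le f_0\in L^1_2$ and $u_0\in\mathcal H$. Then \eqref{sys} has a global weak solution with the following properties.
\begin{itemize}
\item[(i)] $f\in C([0,\infty);L^1_2)$. The mass $\int_\Omega f$ and the momentum $\int_\Omega vf+\int_{\T^3}u$ are constant, and
\[
\|f(t)\|_{L^p}\le e^{10t}\|f_0\|_{L^p}\qquad\text{whenever } f_0\in L^p,\ 1\le p\le\infty .
\]
\item[(ii)] For $s=0$ and for almost every $s>0$, and for all $t\ge s$,
\[
E(f,u)(t)+\int_s^t\Big(\mu\|\nabla u\|_{L^2}^2+\int_\Omega|u-v|^2f\Big)\le E(f,u)(s).
\]
Moreover $M_2f(t)=M_2f_0+2\int_0^t\int_\Omega v\cdot(u-v)f$ for all $t\ge0$.
\item[(iii)] If $f_0\ln f_0\in L^1(\Omega)$, then $f\ln f\in L^\infty_{loc}([0,\infty);L^1(\Omega))$ and, for all $t\ge0$,
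\[
H(f(t))+\int_0^t\!\!\int_\Omega(\cM(f)-f)(\ln\cM(f)-\ln f)\le H(f_0)+3t\|f_0\|_{L^1}.
\]
\item[(iv)] With $p=\Delta^{-1}\nabla\cdot(F-u\cdot\nabla u)$, we have in the sense of distributions
\[
(\pa_t-\mu\Delta)\frac{|u|^2}2+\nabla\cdot\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)+\mu|\nabla u|^2\le F\cdot u .
\]
\end{itemize}
\end{theorem}

Data satisfying \eqref{CYhyp} belong to $L^1_2$ and have finite entropy. So Theorem \ref{main} contains the existence theorem of \cite{CY}, with its $L^\infty$, energy and entropy bounds. We make no claim about uniqueness, singular initial measures, or variable collision frequencies.

\begin{remark}
In the arXiv version of \cite{CY}, the temperature is controlled through a third-moment estimate, derived with a multiplier that is not periodic in $x$. There is no such gain of moments on $\T^3$. For $u_0=0$ and $f_0=(1+|v|)^{-6}$, the spatially homogeneous solution has $u=0$ and $f(t,v)\ge e^{2t}f_0(e^tv)$, so its third moment is infinite at all times. Our proof does not use that estimate.
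\end{remark}

There are two difficulties. The first is to obtain weak compactness in $L^1$ without an entropy. For this we show that $\cM(f)$ is majorized by $8f$ in the sense of rearrangements.

The second and main difficulty is to exclude a loss of kinetic energy at $|v|=\infty$ along an approximating sequence. For integrable data, $\rho_f|u|^2$ is only bounded in $L^1$. The fluid might therefore give a finite amount of energy to a vanishing mass of very fast particles. On the torus these particles cannot escape, and they would raise the temperature of the limiting Maxwellian. For a scalar equation one would exclude this by truncating $u$, as in \cite{BB}. Here truncation destroys incompressibility, and the pressure is only known to lie in $L^2_tL^b_x$ for $b<3/2$.

We use instead that the energy at infinite velocity is invariant under translation along the direction of motion. It is therefore a superposition of measures on lines. At a typical point of such a measure, a local energy inequality bounds the rate at which energy is absorbed by the product of the mean fluid velocity and the net drag force in a small box. Lines are critical for $H^1(\T^3)$, so this product cannot be controlled one scale at a time. We estimate both factors by testing the fluid equation with divergence-free fields that have prescribed values on the line, and then we sum over all scales. The local analysis is in the spirit of \cite{CKN}, and the summation uses a parabolic form of Wolff's inequality \cite{HW}.

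Section \ref{sec:pre} collects auxiliary lemmas. A regularized system is introduced in Section \ref{sec:reg} and solved in Section \ref{sec:proofreg}. In Section \ref{sec:tight} we reduce the tightness of the kinetic energy to Proposition \ref{key}, which is proved in Section \ref{sec:key}. Section \ref{sec:final} completes the proof of Theorem \ref{main}.

\section{Preliminaries: auxiliary lemmas}\label{sec:pre}

For $0\le f\in L^1(\Omega)$ and $\delta>0$, set
\[
\cN_\delta(f):=\sup\Big\{\int_\Omega\vartheta f:\ 0\le\vartheta\le1,\ \int_\Omega\vartheta\le\delta\Big\}.
\]
This is the integral over $(0,\delta)$ of the decreasing rearrangement of $f$. Hence $\cN_{k\delta}\le k\cN_\delta$ for $k\ge1$, and $\cN_\delta(f)\to0$ as $\delta\to0$. We use the Hardy--Littlewood--P\'olya principle \cite[Chapter 2]{BS}: if $\cN_\delta(f)\le\cN_\delta(g)$ for all $\delta$, then $\int\Phi(f)\le\int\Phi(g)$ for every convex $\Phi\ge0$ with $\Phi(0)=0$, and $\|f\|_{L^p}\le\|g\|_{L^p}$ for $1\le p\le\infty$.

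The first lemma is a rearrangement form of the bounds in \cite{PP,ZH}.

\begin{lemma}\label{major}
If $0\le f\in L^1_2$, then $\cN_\delta(\cM(f))\le8\cN_\delta(f)$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be admissible and put $a(x)=\int\vartheta\,dv$. Where $\rho_f>0$, let $B_x=\{|v-U_f|^2\le6T_f\}$. Then $\int_{B_x}f\,dv\ge\rho_f/2$ by Chebyshev's inequality, and $|B_x|\le4(2\pi T_f)^{3/2}$. The function $\tilde\vartheta=\min(1,a/|B_x|)1_{B_x}$, extended by zero where $\rho_f=0$, is admissible, and
\[
\int\vartheta\cM(f)\,dv\le\rho_f\min\Big(1,\frac a{(2\pi T_f)^{3/2}}\Big)\le4\rho_f\min\Big(1,\frac a{|B_x|}\Big)\le8\int\tilde\vartheta f\,dv .
\]
Now integrate in $x$.
\end{proof}

\begin{lemma}\label{tails}
If $0\le f\in L^1_2$ and $K,L>0$, then for almost every $x$
\[
\int_{|v|>K}|v|^2\cM(f)\,dv\le C\frac{L^2}{K^2}\rho_f+2\int_{\R^3}(|v|^2-L)_+f\,dv .
\]
\end{lemma}

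\begin{proof}
Let $\Theta=|U_f|^2+3T_f$. If $\Theta\le2L$, use $\int|v|^4\cM(f)\,dv\le C\rho_f\Theta^2$. Otherwise
\[
\int|v|^2\cM(f)\,dv=\rho_f\Theta\le2\rho_f(\Theta-L)=2\int(|v|^2-L)f\,dv .\qedhere
\]
\end{proof}

We need two results of DiPerna and Lions: $L^2$ velocity averaging, and time continuity for transport equations.

\begin{lemma}[\cite{DL1}]\label{aver}
Let $f_n,g_n,h_n$ be bounded in $L^2((0,T)\times\Omega)$, with $\pa_tf_n+v\cdot\nabla_xf_n=g_n+\nabla_v\cdot h_n$. For each $\psi\in C_c^\infty(\R^3)$, the sequence $\int f_n\psi\,dv$ is relatively compact in $L^1((0,T)\times\T^3)$.
\end{lemma}

\begin{lemma}[{\cite[Section II]{DL2}}]\label{cont}
Let $B\in L^1(0,T;W^{1,1}_{loc}(\Omega))$ have bounded divergence. If $f$ and $S$ are bounded and $\pa_tf+\nabla_{x,v}\cdot(Bf)=S$, then $f$ has a representative in $C([0,T];L^1_{loc}(\Omega))$.
\end{lemma}

For $z=(t,x)$ we use the boxes
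\[
I_r(t)=[t-r^2,t+r^2],\qquad B_r(x)=x+[-r,r]^3,\qquad Q_r(z)=I_r(t)\times B_r(x).
\]
They are centered, and any two are nested after a translation. The Besicovitch covering theorem therefore holds for them \cite[Chapter I]{dG}, and so does the following differentiation theorem.

\begin{lemma}\label{diff}
Let $\lambda\ge0$ be a finite measure on $(0,T)\times\T^3$, and let $\Sigma$ be a Lebesgue null set that carries its singular part. Each of the following holds for $\lambda$-almost every $z$, as $r\to0$.
\begin{itemize}
\item[(a)] If $\kappa=\gamma\lambda+\kappa^s$ is the Lebesgue decomposition of a finite signed measure, then $|\kappa-\gamma(z)\lambda|(Q_r(z))=o(\lambda(Q_r(z)))$.
\item[(b)] $r^5=O(\lambda(Q_r(z)))$. If $z\notin\Sigma$, then also $\lambda(Q_r(z))=O(r^5)$.
\item[(c)] If $\varphi\in L^b$, $1\le b<\infty$, is defined to be zero on $\Sigma$, then $\int_{Q_r(z)}|\varphi-\varphi(z)|^b=o(\lambda(Q_r(z)))$.
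\end{itemize}
\end{lemma}

Here (b) follows by differentiating $\lambda$ and Lebesgue measure with respect to each other. Part (c) is (a) on $\Sigma$, and is Lebesgue's theorem combined with (b) off $\Sigma$.

\section{Global existence for a regularized system}\label{sec:reg}

Fix a smooth radial $\eta\ge0$, supported in the unit ball of $\R^3$, with $\int\eta=1$. Put $\eta_r=r^{-3}\eta(\cdot/r)$, and let $\star$ denote convolution in $x$. We mollify the fluid velocity as in \cite{BDGM}, and we delay the gain term by a time $\e\in(0,1)$:
\begin{equation}\label{reg}
\begin{aligned}
&\pa_tf_\e+v\cdot\nabla_xf_\e+\nabla_v\cdot((b_\e-v)f_\e)=S_\e-f_\e,\\
&\pa_tu_\e+b_\e\cdot\nabla u_\e+\nabla p_\e-\mu\Delta u_\e=\eta_\e\star F_\e,\qquad\nabla\cdot u_\e=0 .
\end{aligned}
\end{equation}
Here
\[
b_\e=\eta_\e\star u_\e,\qquad F_\e=\int_{\R^3}(v-b_\e)f_\e\,dv,\qquad S_\e(t)=\cM(f_\e(t-\e)),
\]
with $f_\e=0$ for negative times. The initial data are $(f_0,\eta_\e\star u_0)$. We write
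\[
E_0=E(f_0,u_0),\qquad E_\e=E(f_\e,u_\e),\qquad D_\e=\mu\|\nabla u_\e\|_{L^2}^2+\int_\Omega|b_\e-v|^2f_\e .
\]
We also write $\rr(a,b)=a\ln(a/b)-a+b$, extended to a convex, lower semicontinuous function $[0,\infty)^2\to[0,\infty]$.

\begin{proposition}\label{propreg}
$(1)$ System \eqref{reg} has a global solution with $0\le f_\e\in L^\infty_{loc}([0,\infty);L^1_2)$ and $u_\e,\pa_tu_\e\in L^\infty_{loc}([0,\infty);H^k)$ for every $k$.

$(2)$ For $0\le s\le t$, this solution satisfies $\|f_\e(t)\|_{L^1}\le\|f_0\|_{L^1}$ and the following estimates.
\begin{itemize}
\item Energy:
\begin{equation}\label{energy}
E_\e(t)+\int_0^tD_\e\le E_0,\qquad E_\e(t)+\int_s^tD_\e\le E_\e(s)+\e E_0 .
\end{equation}
\item Uniform integrability:
\begin{equation}\label{ui}
\cN_\delta(f_\e(t))\le e^{10t}\cN_\delta(f_0)\qquad\text{for all }\delta>0 .
\end{equation}
\item Entropy: if $f_0\ln f_0\in L^1$, then with $C=C(E_0)$,
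\begin{equation}\label{entropy}
H(f_\e(t))+\int_0^t\!\!\int_\Omega\rr(S_\e,f_\e)+\int_0^{(t-\e)_+}\!\!\!\int_\Omega\rr(f_\e,\cM(f_\e))\le H(f_0)+3t\|f_0\|_{L^1}+C\e .
\end{equation}
\end{itemize}
\end{proposition}

\section{Proof of Proposition \ref{propreg}: existence and uniform estimates}\label{sec:proofreg}

We omit the subscript $\e$ from the unknowns.

\medskip
\noindent$\bullet$ {\bf Local existence.}
Suppose the solution is known up to time $t_1$. Then $S\in L^\infty(t_1,t_1+\e;L^1_2)$ is known. Let $\tau\le\e$, let $u$ belong to the ball of radius $\|u(t_1)\|_{L^2}+1$ in $C([t_1,t_1+\tau];\mathcal H)$, and put $b=\eta_\e\star u$. The flow $Z(t;s)=(X,V)$ of $\dot X=V$, $\dot V=b(t,X)-V$ has Jacobian $e^{-3(t-s)}$ and satisfies $|V|\le|v|+C$. The kinetic equation is solved by
\begin{equation}\label{duh}
\int_\Omega\varphi f(t)=e^{-(t-t_1)}\int_\Omega\varphi(Z(t;t_1))f(t_1)+\int_{t_1}^te^{-(t-s)}\int_\Omega\varphi(Z(t;s))S(s)\,ds .
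\end{equation}

For two fields $u,\tilde u$, Gronwall's lemma gives $|Z-\tilde Z|\le C\sup_t\|u-\tilde u\|_{L^2}$. Apply \eqref{duh} to $\varphi(x',v)=\eta_\e(x-x')(v-b(t,x'))$, whose gradient is $O(1+|v|)$. This yields
\[
\|\eta_\e\star F\|_{L^\infty}\le C,\qquad\|\eta_\e\star(F-\tilde F)\|_{L^\infty}\le C\sup_t\|u-\tilde u\|_{L^2}.
\]
Let $\mathbb P$ be the Leray projection. We have $\|e^{\mu t\Delta}\nabla\|_{L^2\to L^2}\le Ct^{-1/2}$ and $\|b\|_{L^\infty}\le C\|u\|_{L^2}$. Hence
\[
u\mapsto e^{\mu(t-t_1)\Delta}u(t_1)+\int_{t_1}^te^{\mu(t-s)\Delta}\mathbb P\big(\eta_\e\star F-\nabla\cdot(b\otimes u)\big)\,ds
\]
is a contraction of the ball when $\tau$ is small. The size of $\tau$ depends only on $\e$, $\mu$, and bounds for $\|u(t_1)\|_{L^2}$, $\|f(t_1)\|_{L^1_2}$ and $\|S\|_{L^\infty_tL^1_2}$. The fixed point solves a linear Stokes system whose drift and force lie in $L^\infty_tC^k_x$ for all $k$, so it has the stated regularity. The mass and energy bounds below show that the construction can be repeated with a fixed step $\tau$.

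\medskip
\noindent$\bullet$ {\bf Mass and energy.}
By \eqref{duh}, if $\psi\in C^1(\R^3)$ and $|\nabla\psi|\le C(1+|v|)$, then
\begin{equation}\label{mom}
\frac d{dt}\int_\Omega\psi f=\int_\Omega\nabla\psi\cdot(b-v)f+\int_\Omega\psi(S-f).
\end{equation}
The choice $\psi=1$ gives $\|f(t)\|_{L^1}=\|f_0\|_{L^1}-\int_{t-\e}^t\|f\|_{L^1}$. Next take $\psi=|v|^2/2$ and add
\[
\frac12\frac d{dt}\|u\|_{L^2}^2+\mu\|\nabla u\|_{L^2}^2=\int_{\T^3}F\cdot b .
\]
We obtain $E_\e'+D_\e=\frac12(M_2f(t-\e)-M_2f(t))$. Integration in time gives both parts of \eqref{energy}.

\medskip
\noindent$\bullet$ {\bf Uniform integrability.}
Use \eqref{duh} with $t_1=0$ and $\varphi=\vartheta$. Since $\int\vartheta(Z(t;s))=e^{3(t-s)}\int\vartheta$, Lemma \ref{major} gives
\[
\cN_\delta(f(t))\le e^{2t}\cN_\delta(f_0)+8\int_0^te^{2(t-s)}\cN_\delta(f(s-\e))\,ds .
\]
Gronwall's lemma for $e^{-2t}\cN_\delta(f(t))$ proves \eqref{ui}.

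\medskip
\noindent$\bullet$ {\bf Entropy.}
By \eqref{ui} and Lemma \ref{major}, the positive parts of $f\ln f$ and $S\ln S$ are bounded in $L^1(\Omega)$ on bounded time intervals. The negative parts are controlled by $(f\ln f)_-\le|v|^2f+Ce^{-|v|^2/2}$.

Along almost every characteristic, $\dot f=2f+S$. So $e^{-2t}f$ is absolutely continuous and nondecreasing, and the chain rule applies even if $f$ starts from zero:
\[
\frac d{dt}\big(e^{-3t}f\ln f\big)=e^{-3t}\big(3f+S\ln S-f\ln f-\rr(S,f)\big).
\]
Integrate, and use $H(\cM(f))=H(f)-\int_\Omega\rr(f,\cM(f))$, which follows from $\int(f-\cM(f))\ln\cM(f)\,dv=0$. The result is \eqref{entropy}, with $-\int_{(t-\e)_+}^tH(f)$ in place of $C\e$. This term is at most $C\e$.\qed

\section{Weak limits and tightness of the kinetic energy}\label{sec:tight}

From now on $T>0$ is fixed, and $\e\to0$ along a sequence from which we extract subsequences without relabelling. A diagonal extraction makes the limit independent of $T$.

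\subsection{Weak compactness}
By \eqref{energy} and \eqref{ui}, the functions $f_\e(t)$, $t\le T$, lie in one weakly compact subset of $L^1(\Omega)$. For $\varphi\in C_c^1(\Omega)$, the derivative of $\int\varphi f_\e$ is bounded in $L^2(0,T)$. Hence
\[
f_\e(t)\wto f(t)\quad\text{in }L^1(\Omega)\text{ for every }t\in[0,T],
\]
where $f$ is weakly continuous in $L^1$ and bounded in $L^1_2$.

The force $G_\e:=\eta_\e\star F_\e-b_\e\cdot\nabla u_\e$ is bounded in $L^2_tL^1_x$. So $\pa_tu_\e$ is bounded in $L^2_tH^{-2}_x$. The Aubin--Lions lemma and interpolation give
\begin{equation}\label{uconv}
u_\e,\,b_\e\to u\quad\text{in }C_tH^{-1}_x\cap L^2_tL^4_x\cap L^3_{t,x},\text{ almost everywhere, and weakly in }L^2_tH^1_x .
\end{equation}
Moreover, for bounded $\phi(t,x)\ge0$,
\begin{equation}\label{dragconv}
(b_\e-v)f_\e\wto(u-v)f\ \text{ in }L^1((0,T)\times\Omega),\qquad\int\phi|u-v|^2f\le\liminf\int\phi|b_\e-v|^2f_\e .
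\end{equation}
To see this, apply Egorov's theorem. Outside a set of $(t,x)$ of small measure, $u$ is bounded and $b_\e\to u$ uniformly. Both assertions are clear on this good set for $|v|\le K$. The second then follows by monotone convergence. The first follows because $\int_A|b_\e-v|f_\e\le C(\int_Af_\e)^{1/2}$ is uniformly small when $A$ has small measure, or when $A=\{|v|>K\}$ with $K$ large. A similar argument is used in \cite{Dec}.

Write $\rho=\rho_f$, $m=\int vf\,dv$ and $G=F-u\cdot\nabla u\in L^2_tL^1_x$. Then $F_\e\wto F$ in $L^1$, and $G_\e\to G$ in distributions. The field $u$ satisfies Definition \ref{def}(ii) and (iv). Since $\int(S_\e-f_\e)\,dv=\rho_{f_\e}(t-\e)-\rho_{f_\e}(t)$ tends to zero in distributions, we have
\begin{equation}\label{limit}
\pa_t\rho+\nabla\cdot m=0,\qquad\pa_tu-\mu\Delta u+\nabla p=G,\qquad\Delta p=\nabla\cdot G .
\end{equation}

\subsection{The defect measures}
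Compactify $\R^3_v$ by adding the sphere $\Sp^2$ of directions. Along a subsequence we have, in the sense of measures,
\[
(1+|v|^2)f_\e\wto(1+|v|^2)f+\fm,\qquad\int v\cdot(b_\e-v)f_\e\,dv\wto\int v\cdot(u-v)f\,dv+g .
\]
Here $\fm\ge0$ is a measure on $[0,T]\times\T^3\times\Sp^2$, and $g$ is a finite signed measure on $[0,T]\times\T^3$. Thus $\fm$ records the energy at infinite velocity, and $g$ the work done on it. The $(t,x)$-marginal $\bar\fm$ of $\fm$ satisfies $\bar\fm(I\times\T^3)\le C|I|$ for all intervals $I$.

Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Put $\theta_K(v)=\theta(|v|/K)$. By \eqref{dragconv},
\begin{equation}\label{gK}
\int\theta_K\,v\cdot(b_\e-v)f_\e\,dv\wto\int\theta_K\,v\cdot(u-v)f\,dv+g .
\end{equation}
Apply the Cauchy--Schwarz inequality and let $K\to\infty$. This gives $|\int\varphi\,dg|\le C(\int\varphi^2d\bar\fm)^{1/2}$ for continuous $\varphi$, so
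\begin{equation}\label{ac}
g\ll\bar\fm .
\end{equation}
Also $-F_\e\cdot b_\e=\int(|b_\e-v|^2+v\cdot(b_\e-v))f_\e\,dv$. Hence $F_\e\cdot b_\e$ is bounded in $L^1$, and $F\cdot u\in L^1$ for the same reason. By \eqref{dragconv}, for continuous $\phi\ge0$,
\begin{equation}\label{work}
\limsup\int\phi\,F_\e\cdot b_\e\le\int\phi\,F\cdot u-\int\phi\,dg .
\end{equation}

\begin{lemma}\label{lines}
There are measures $0\le\lambda_k\le\bar\fm$, $k\in\Z^3\setminus\{0\}$, such that $\bar\fm\le\sum_k\lambda_k$ and $\lambda_k$ is invariant under the translations $x\mapsto x+sk$, $s\in\R$.
\end{lemma}

\begin{proof}
Test the kinetic equation in \eqref{reg} with $\varphi(t,x)\psi_K(v)$, where $\varphi\in C_c^1((0,T)\times\T^3)$ and $\psi_K=\theta_K|v|\,a(v/|v|)$ with $a\in C^1(\Sp^2)$. We have $|\psi_K|\le C|v|^2/K$ and $|\nabla\psi_K|\le C|v|/K$. So every term except $\int f_\e\psi_K\,v\cdot\nabla_x\varphi$ is $O(1/K)$, uniformly in $\e$. Letting $\e\to0$ and then $K\to\infty$, we get
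\[
\int a(\omega)\,\omega\cdot\nabla_x\varphi\,d\fm=0 .
\]
Therefore the Fourier coefficient in $x$ of $\fm$ at $\xi\in\Z^3$, which is a measure in $(t,\omega)$, vanishes on $\{\xi\cdot\omega\ne0\}$.

Let $O_k$ be the set of $\omega\in\Sp^2$ such that every $\xi\in\Z^3$ orthogonal to $\omega$ is orthogonal to $k$. These Borel sets cover $\Sp^2$, because a rational subspace of dimension at most two has a nonzero integer normal vector. Let $\lambda_k$ be the $(t,x)$-marginal of the restriction of $\fm$ to $\{\omega\in O_k\}$. Its Fourier coefficients vanish when $\xi\cdot k\neq0$, and this is the stated invariance.
\end{proof}

\subsection{Tightness}
The central step of the paper is the following statement, proved in Section \ref{sec:key}.

\begin{proposition}\label{key}
Let $\lambda\ge0$ be a measure on $(0,T)\times\T^3$ with $\lambda(I\times\T^3)\le C|I|$ for all intervals $I$. Assume that, for some $\omega\in\Sp^2$, it is invariant under $x\mapsto x+s\omega$ for all $s\in\R$. Write $g=\gamma\lambda+g^s$ with $g^s\perp\lambda$. Then $\gamma\le0$ $\lambda$-almost everywhere.
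\end{proposition}

\begin{lemma}\label{tight}
We have $\fm=0$ and $g=0$. For every $t\in[0,T]$,
\[
\lim_{K\to\infty}\limsup_{\e\to0}\int_{|v|>K}|v|^2f_\e(t)\,dxdv=0,\qquad\text{and hence}\quad M_2f_\e(t)\to M_2f(t).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{key}, the positive part $g_+$ is singular with respect to every $\lambda_k$, and so with respect to $\bar\fm$. By \eqref{ac}, $g\le0$.

Let $\Theta_K(v)=\int_0^{|v|}\theta(s/K)s\,ds$. Then $\nabla\Theta_K=\theta_Kv$ and
\[
\tfrac12(|v|^2-4K^2)_+\le\Theta_K\le\tfrac12|v|^21_{|v|>K}.
\]
Define
\[
\mathsf a(t)=\bar\fm([0,t]\times\T^3)=\lim_{L\to\infty}\lim_{\e\to0}\int_0^t\!\!\int_\Omega(|v|^2-L)_+f_\e,\qquad
\mathsf b(t)=\lim_{K\to\infty}\limsup_{\e\to0}\int_\Omega\Theta_Kf_\e(t).
\]
The reverse Fatou lemma gives $\mathsf a(t)\le2\int_0^t\mathsf b$. By \eqref{mom} and Lemma \ref{tails},
\[
\int_\Omega\Theta_Kf_\e(t)\le\int_\Omega\Theta_Kf_0+\int_0^t\!\!\int_\Omega\theta_K\,v\cdot(b_\e-v)f_\e+C\frac{L^2}{K^2}+\int_0^t\!\!\int_\Omega(|v|^2-L)_+f_\e .
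\]
The left side of \eqref{gK} is bounded in $L^2_tL^1_x$, so \eqref{gK} may be integrated over $[0,t]\times\T^3$. Let $\e\to0$, then $K\to\infty$, then $L\to\infty$. We find
\[
\mathsf b(t)\le g([0,t]\times\T^3)+\mathsf a(t)\le\mathsf a(t).
\]
Gronwall's lemma gives $\mathsf a=\mathsf b=0$. Finally $g=0$ by \eqref{ac}.
\end{proof}

\section{Proof of Proposition \ref{key}: the sign of the work defect}\label{sec:key}

Functions and measures are extended periodically to $\R^3$, and we write $\varphi^r=\eta_r\star\varphi$. Put
\[
h=|\nabla u|^2+\int_{\R^3}|u-v|^2f\,dv\in L^1((0,T)\times\T^3).
\]
Then
\begin{equation}\label{FG}
|F|\le\sqrt{\rho h},\qquad|u\cdot\nabla u|\le|u|\sqrt h,\qquad|G|\le(\sqrt\rho+|u|)\sqrt h .
\end{equation}

\subsection{Two estimates for the fluid}
Let $\Gamma=-1/(4\pi|x|)$. Since $\eta$ is radial, $\Gamma-\Gamma^r$ vanishes for $|x|\ge r$. Also $\Delta(\Gamma-\Gamma^r)=\delta_0-\eta_r$. Hence the high-frequency part of the pressure depends locally on $G$:
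\begin{equation}\label{pressure}
p-p^r=\cK_r\star G,\qquad\cK_r=\nabla(\Gamma-\Gamma^r),\qquad|\cK_r(x)|\le C|x|^{-2}1_{|x|\le r}.
\end{equation}

\begin{lemma}\label{lei}
Let $0<r<1/4$, $w=u-u^r$ and $q=p-p^r$. For $0\le\phi\in C_c^\infty((0,T)\times\T^3)$,
\begin{multline*}
\int\phi\,dg+\mu\int\phi|\nabla w|^2\le\int\phi\,F\cdot w\\
+\int\Big[\frac{|w|^2}2(\pa_t\phi+\mu\Delta\phi+u\cdot\nabla\phi)+q\,w\cdot\nabla\phi-\phi\,(u\cdot\nabla u^r+G^r)\cdot w\Big].
\end{multline*}
\end{lemma}

\begin{proof}
The functions $w_\e=u_\e-u_\e^r$ and $q_\e=\cK_r\star G_\e$ satisfy
\[
\pa_tw_\e+b_\e\cdot\nabla w_\e-\mu\Delta w_\e+\nabla q_\e=\eta_\e\star F_\e-b_\e\cdot\nabla u_\e^r-G_\e^r .
\]
Multiply by $\phi w_\e$ and integrate. The sequences $q_\e$ and $G^r_\e$ converge weakly in $L^2_tL^{4/3}_x$ and $L^2_{t,x}$, respectively, while $u_\e^r$ and $\nabla u^r_\e$ converge uniformly. With \eqref{uconv}, this handles the terms in square brackets and the term $\int\phi\,u_\e^r\cdot(\eta_\e\star F_\e)$. The viscous term is lower semicontinuous. For the remaining term, note that
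\[
|\eta_\e\star(\phi u_\e)-\phi b_\e|\le C\e\,\eta_\e\star|u_\e|\le C\e^{1/2}\|u_\e(t)\|_{L^6}.
\]
Therefore $\int\phi\,u_\e\cdot(\eta_\e\star F_\e)=\int\phi\,F_\e\cdot b_\e+O(\e^{1/2})$, and \eqref{work} applies.
\end{proof}

\begin{lemma}\label{morrey}
For almost every $t_0\in(0,T)$ there is a constant $C$ such that
\[
\int_{B_r(x_0)}|u(t)|^2\le Cr\qquad\text{for all small }r,\text{ all }x_0,\text{ and all }t\in I_r(t_0).
\]
\end{lemma}

\begin{proof}
The functions $Y_\e(t)=\|u_\e\|_{H^1}^2+\|G_\e\|_{L^1}^2+\|F_\e\cdot b_\e\|_{L^1}$ are bounded in $L^1(0,T)$. Along a subsequence they converge to a measure $Y$. For almost every $t_0$ we have $Y(I_r(t_0))\le Cr^2$.

Let $\kappa=\sqrt r$ and $V=2u_\e^\kappa-(u_\e^\kappa)^\kappa$. Then $\nabla\cdot V=0$ and $\|V\|_{L^\infty}\le C\kappa^{-1/2}\|u_\e\|_{H^1}$. Consequently
\[
\Big|\frac12\frac d{dt}\|u_\e-u_\e^\kappa\|_{L^2}^2\Big|=\Big|\int_{\T^3}\pa_tu_\e\cdot(u_\e-V)\Big|\le C\kappa^{-1/2}Y_\e .
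\]
We also have $\|u_\e-u_\e^\kappa\|_{L^2}^2\le C\kappa^2Y_\e$. Compare the value at $t$ with the mean over $I_r(t_0)$, and let $\e\to0$:
\[
\|u(t)-u^\kappa(t)\|_{L^2}^2\le C(\kappa^2r^{-2}+\kappa^{-1/2})\,Y(I_r(t_0))\le Cr .
\]
Finally, $\int_{B_r}|u^\kappa(t)|^2\le Cr^3\kappa^{-3}\le Cr$.
\end{proof}

\subsection{Sums over scales}
It suffices to consider $\lambda$ supported in $[t_1,t_2]\times\T^3$, with $0<t_1<t_2<T$. Fix $r_0<1/32$ with $(8r_0)^2<\min(t_1,T-t_2)$, and put $r_j=2^{-j}r_0$.

Write $x=y+s\omega$ with $y\perp\omega$. By the hypotheses, $\lambda=\lambda_t\,dt$ and $\lambda_t=\nu_t(dy)\,ds$, where the $\nu_t$-measures of unit discs are uniformly bounded. In particular
\begin{equation}\label{growth}
\lambda_t(B_r(x))\le Cr\qquad(r\le1).
\end{equation}
For a point $z_0=(t_0,x_0)$, introduce the region and the weights
\[
\mathcal D_j=I_{r_j}(t_0)\times B_{2r_0}(x_0),\qquad\varpi_j=\Big(1+\frac{|x-x_0|}{r_j}\Big)^{-1},\qquad\ell_j=\min\Big(1,\frac{|y-y_0|}{r_j}\Big).
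\]
Define the following functions of $z_0$:
\begin{gather*}
d_j=r_j^{-3}\lambda(Q_{4r_j}(z_0)),\qquad W_J=\sum_{j=0}^Jd_j,\qquad\delta_j=r_j^{-3}\int_{Q_{4r_j}(z_0)}h,\\
\delta_j^*=r_j^{-3}\int_{\mathcal D_j}\varpi_j^4\,h,\qquad\sigma_j=r_j^{-3}\int_{\mathcal D_j}\varpi_j^2\,(\ell_j^2\rho+|u|^2),\\
a_j=\sum_{k\in\Z}(1+|k|)^{-3}\,r_j^{-4}\int_{Q_{2r_j}(t_0,x_0+kr_j\omega)}|\nabla u|,\qquad\beta_j=a_j+\sqrt{\delta_j^*\sigma_j}\,.
\end{gather*}
By \eqref{growth} and a decomposition into dyadic shells,
\begin{equation}\label{dd}
d_j\le C,\qquad\delta_j^*\le C\sum_{i=0}^j2^{i-j}\delta_i .
\end{equation}
For $N\in\N$, let $\alpha_j=1_{\{W_j\le N\}}$ and $R_N=\sum_j\alpha_ja_j$.

\begin{lemma}\label{sums}
There is a sequence $N_k\to\infty$ such that, at $\lambda$-almost every point,
\[
\sum_j\sigma_j<\infty,\qquad R_N<\infty\ \text{ for all }N,\qquad R_{N_k}=o\big(\sqrt{N_k}\big).
\]
\end{lemma}

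\begin{proof}
$\diamond$ {\bf The sum of the $\sigma_j$.}
Put $r=r_j$, and note that $r^{-3}\varpi_j^2=r^{-2}\cdot r(r+|x-x_0|)^{-2}$. By Hardy's inequality, the part of $\sigma_j$ containing $|u|^2$ is at most $Cr\cdot r^{-2}\int_{I_r(t_0)}\|u\|_{H^1}^2$. Its $\lambda$-integral is $O(r_j)$.

For the part containing $\rho$, let
\[
k_r(x)=\chi_0(x)\,\frac r{(r+|x|)^2}\min\Big(1,\frac{|y|}r\Big)^2,
\]
where $\chi_0$ is a cutoff equal to $1$ on $B_{2r_0}(0)$ and supported in $B_{4r_0}(0)$. Then $|\nabla k_r|\le C(r+|x|)^{-2}$. By the continuity equation in \eqref{limit}, this part of $\sigma_j$ is at most
\[
2\int\rho(t_0,x)k_r(x-x_0)\,dx+C\int_{I_r(t_0)}\int_{B_{4r_0}(x_0)}\frac{|m|}{(r+|x-x_0|)^2}.
\]
By \eqref{growth}, $\int_{B_{4r_0}(x)}(r+|x-x_0|)^{-2}\lambda_{t_0}(dx_0)\le C/r$. So the $\lambda$-integral of the second term is $O(r_j)$. For the first term,
\[
\sum_jk_{r_j}(x)\le\frac{\chi_0(x)}{|x|^2}\sum_j\min\Big(r_j,\frac{|y|^2}{r_j}\Big)\le C\chi_0(x)\frac{|y|}{|y|^2+s^2}.
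\]
The integral of $|y|/(|y|^2+s^2)$ in $s$ is at most $\pi$. Hence $\int\sum_jk_{r_j}(x-x_0)\,\lambda_{t_0}(dx_0)\le C$, uniformly in $x$ and $t_0$. Since the mass is bounded, we conclude that $\int\sum_j\sigma_j\,d\lambda<\infty$.

\smallskip
$\diamond$ {\bf The sum of the $a_j$.}
This is the argument behind Wolff's inequality \cite{HW}. The measure $\lambda$ and the functions $\alpha_j$ are invariant along $\omega$. Therefore
\[
\int R_N\,d\lambda\le C\int|\nabla u|\,P_N,\qquad P_N(z)=\sum_jr_j^{-4}\int_{Q_{2r_j}(z)}\alpha_j\,d\lambda .
\]
Clearly $\|P_N\|_{L^1}\le C\sum_jr_j\le C$. For $i\le j$, the set $Q_{2r_i}(z)\cap Q_{2r_j}(z')$ has measure at most $Cr_j^5$, and it is empty unless $z'\in Q_{4r_i}(z)$. Thus
\[
\|P_N\|_{L^2}^2\le C\sum_i\sum_{j\ge i}r_i^{-4}r_j\int\alpha_i(z)\,\lambda(Q_{4r_i}(z))\,d\lambda(z)\le C\int\sum_i\alpha_id_i\,d\lambda\le CN .
\]
It follows that, for every $L>0$,
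\[
\int R_N\,d\lambda\le CL+C\sqrt N\,\big\|\nabla u\,1_{|\nabla u|>L}\big\|_{L^2}.
\]
So $R_N\in L^1(\lambda)$ and $R_N/\sqrt N\to0$ in $L^1(\lambda)$. A subsequence converges almost everywhere.
\end{proof}

\subsection{The net force and the mean velocity}
Fix a point $z_0$ at which Lemmas \ref{morrey} and \ref{sums} apply. We also require the conclusions of Lemma \ref{diff} at $z_0$ for $\kappa=g$, for $\nabla u\in L^2$, and for $u,\rho,m,h,F,F\cdot u\in L^1$. These conditions hold $\lambda$-almost everywhere. From now on, boxes are centered at $z_0$, and constants may depend on $z_0$ but not on $j$.

By Lemma \ref{diff}, the integrals of $\rho$, $|m|$ and $h$ over $Q_r$ are $O(\lambda(Q_r))$. Moreover
\begin{equation}\label{delta}
\delta_j=O(d_j),\qquad\delta_j=o(d_j)\ \text{ if }z_0\in\Sigma,\qquad\delta_j\to0,\qquad\delta_j^*\to0 .
\end{equation}
For the last two assertions we used \eqref{dd}, and $d_j=O(r_j^2)$ when $z_0\notin\Sigma$.

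Test the continuity equation with a cutoff supported in $B_{2r}$, and compare with the mean over $I_r$. For $r\le2r_0$ this gives
\begin{equation}\label{rho}
\sup_{t\in I_r}\int_{B_r}\rho(t)\le Cr^{-2}\int_{Q_{2r}}\rho+Cr^{-1}\int_{Q_{2r}}|m|\le Cr^{-2}\lambda(Q_{2r}).
\end{equation}
With \eqref{growth} and Lemma \ref{morrey}, we obtain
\begin{equation}\label{rhou}
\sup_{t\in I_r}\int_{B_r}\big(\rho+|u|^2\big)(t)\le Cr\qquad(r\le2r_0).
\end{equation}

\begin{lemma}\label{net}
Let $r=r_j$, and let $\psi$ be a smooth vector field supported in $I_r\times B_{r_0}$ with
\[
|\psi|+r|\nabla\psi|+r^2|\nabla^2\psi|+r^2|\pa_t\psi|\le\varpi_j^3 .
\]
Then $r^{-3}\big|\int G\cdot\psi\big|+r^{-3}\big|\int F\cdot\psi\big|\le C\beta_j$.
\end{lemma}

\begin{proof}
Use positively oriented orthonormal coordinates $(y_1,y_2,s)$ centered at $x_0$, with third axis $\omega$. Let $\psi_i^0(t,s)$ be the components of $\psi(t,0,s)$. Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Define
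\[
\mathcal A=\chi(|y|/r)\,\big(0,\ y_1\psi_3^0,\ y_2\psi_1^0-y_1\psi_2^0\big),\qquad\tilde\psi=\operatorname{curl}\mathcal A .
\]
The field $\tilde\psi$ is divergence-free, is supported in $\mathcal D_j\cap\{|y|\le r\}$, and equals $\psi$ on the axis $y=0$. We have $|\pa_t\mathcal A|+|\nabla\tilde\psi|\le Cr^{-1}\varpi_j^3$. By the mean value theorem, $|\psi-\tilde\psi|\le C\ell_j\varpi_j^3$.

Testing the fluid equation with $\tilde\psi$ gives
\[
r^{-3}\Big|\int G\cdot\tilde\psi\Big|=r^{-3}\Big|\int\mu\nabla u:\nabla\tilde\psi-\operatorname{curl}u\cdot\pa_t\mathcal A\Big|\le Cr^{-4}\int_{\mathcal D_j\cap\{|y|\le r\}}\varpi_j^3|\nabla u|\le Ca_j .
\]
By \eqref{FG} and the Cauchy--Schwarz inequality,
\[
r^{-3}\int\big(|G||\psi-\tilde\psi|+|u\cdot\nabla u||\psi|\big)\le Cr^{-3}\int_{\mathcal D_j}\varpi_j^3(\ell_j\sqrt\rho+|u|)\sqrt h\le C\sqrt{\delta_j^*\sigma_j}.
\]
Since $F=G+u\cdot\nabla u$, both bounds follow.
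\end{proof}

Let $\zeta\ge0$ be smooth, supported in $[-1,1]$, with integral one. Define the mean velocities
\[
c_j=\int\zeta_j(t)\,u^{r_j}(t,x_0)\,dt,\qquad\zeta_j(t)=r_j^{-2}\zeta\Big(\frac{t-t_0}{r_j^2}\Big).
\]

\begin{lemma}\label{mean}
We have $|c_J|\le C\big(1+\sum_{j\le J}\beta_j\big)$, and
\[
\|u^{r_j}-c_j\|_{L^2(I_{r_j};L^\infty(B_{r_j}))}=o(r_j).
\]
\end{lemma}

\begin{proof}
Put $r=r_j$. By \eqref{pressure}, $p^r-p^{r_0}=(\cK_{r_0}-\cK_r)\star G$. Hence
\begin{equation}\label{dtur}
\pa_tu^r=\mu\Delta u^r+\Psi_r\star G-\nabla p^{r_0},\qquad\Psi_r=\eta_r\,\mathrm{Id}-\nabla^2(\Gamma^r-\Gamma^{r_0}).
\end{equation}
The kernel $\Psi_r$ is supported in $\{|x|\le r_0\}$ and satisfies $|\nabla^n\Psi_r|\le C(r+|x|)^{-3-n}$ for $n\le2$. The other two terms in \eqref{dtur} satisfy
\begin{equation}\label{easy}
\int_{I_r}|\Delta u^r(t,x_0)|\,dt\le Cr^{-4}\int_{Q_r}|\nabla u|,\qquad\int_{I_r}\|\nabla p^{r_0}\|_{L^\infty}\,dt\le C\int_{I_r}\|G\|_{L^1}\,dt\le Cr .
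\end{equation}
Note also that $r^{-4}\int_{Q_r}|\nabla u|\le C\min(a_j,\sqrt{\delta_j})$.

Let $\xi_j(t)=\int_{-\infty}^t(\zeta_{j+1}-\zeta_j)$. It is supported in $I_r$, with $|\xi_j|\le1$ and $|\xi_j'|\le Cr^{-2}$. Then
\[
c_{j+1}-c_j=\int\zeta_{j+1}\,(u^{r/2}-u^r)(t,x_0)\,dt-\int\xi_j\,\pa_tu^r(t,x_0)\,dt .
\]
The first integral is at most $Ca_j$ by Poincar\'e's inequality. For the second, use \eqref{dtur} and \eqref{easy}, and apply Lemma \ref{net} to fixed multiples of the rows of $r^3\xi_j(t)\Psi_r(x_0-x)$. We get $|c_{j+1}-c_j|\le C(\beta_j+r_j)$, which proves the first assertion.

For the second assertion, \eqref{rhou} gives
\[
r^{-3}\int_{\mathcal D_j}\varpi_j^2(\rho+|u|^2)\le C\sum_{i\le j}\frac{r_j}{r_i}\le C .
\]
Hence, by \eqref{dtur}, \eqref{easy} and \eqref{FG},
\[
\sup_{t\in I_r}|u^r(t,x_0)-c_j|\le\int_{I_r}|\pa_tu^r(t,x_0)|\,dt\le C\big(\sqrt{\delta_j}+\sqrt{\delta_j^*}+r\big).
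\]
In the space variable,
\[
\sup_{x\in B_r}|u^r(t,x)-u^r(t,x_0)|\le Cr^{-1/2}\|\nabla u(t)\|_{L^2(B_{2r})},
\]
and the $L^2(I_r)$ norm of the right side is at most $Cr\sqrt{\delta_j}$. Now use \eqref{delta}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Suppose that $\gamma:=\gamma(z_0)>0$. We derive a contradiction in three steps. Let $0\le\phi_j\le1$ be a smooth cutoff, equal to $1$ on $Q_{r_j/2}$ and supported in $Q_{r_j}$, obtained from a fixed function by parabolic scaling.

\medskip
\noindent{\bf Step A.- The inequality at one scale.}
We claim that
\begin{equation}\label{onescale}
8^{-3}\gamma\,d_{j+3}\le r_j^{-3}\int\phi_j\,F\cdot(u-c_j)+o(d_j).
\end{equation}
Write $r=r_j$ and $\Lambda=\lambda(Q_{4r})=r^3d_j$. Put $A=\nabla u(z_0)$ and
\[
X=\int_{Q_{2r}}|\nabla u-A|^2=o(\Lambda).
\]
Apply Lemma \ref{lei} with $\phi=\phi_j$. By Lemma \ref{diff}(a), its left side is at least $\gamma\lambda(Q_{r/2})-o(\Lambda)$, and $\lambda(Q_{r/2})=8^{-3}r^3d_{j+3}$.

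Convolution with $\eta_r$ preserves affine functions. So the Sobolev--Poincar\'e inequality gives
\[
\|w(t)\|_{L^b(B_r)}\le Cr^{\frac3b-\frac12}\|\nabla u(t)-A\|_{L^2(B_{2r})}\qquad(2\le b\le6).
\]
From \eqref{pressure}, \eqref{FG} and \eqref{rhou},
\begin{gather*}
r^{-1/2}\|q(t)\|_{L^{6/5}(B_r)}+r^{3/2}\|G^r(t)\|_{L^2(B_r)}\le C\|G(t)\|_{L^1(B_{2r})},\\
\|G\|_{L^2(I_r;L^1(B_{2r}))}\le C\sqrt{r\Lambda}.
\end{gather*}
We also have $\|u(t)\|_{L^2(B_r)}\le C\sqrt r$ on $I_r$, and $\|\nabla u^r\|_{L^2(I_r;L^\infty(B_r))}\le Cr^{-3/2}\sqrt\Lambda$. H\"older's inequality now yields
\begin{gather*}
\int|w|^2\big(|\pa_t\phi|+\mu|\Delta\phi|+|u||\nabla\phi|\big)\le CX,\\
\int|w|\big(|q||\nabla\phi|+\phi|G^r|+\phi|u||\nabla u^r|\big)\le C\sqrt{\Lambda X}.
\end{gather*}
Both bounds are $o(\Lambda)$.

It remains to replace $w=u-u^r$ by $u-c_j$ in $\int\phi F\cdot w$. By \eqref{FG} and \eqref{rho}, $\|F\|_{L^2(I_r;L^1(B_r))}\le C\Lambda/r$. Lemma \ref{mean} then gives $\int\phi F\cdot(u^r-c_j)=o(\Lambda)$. This proves \eqref{onescale}.

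\medskip
\noindent{\bf Step B.- The case $z_0\notin\Sigma$.}
Here $d_j$ is comparable to $r_j^2$, and $z_0$ is a Lebesgue point of $u$, $F$ and $F\cdot u$. Thus $c_j\to u(z_0)$ and $\int\phi_jF\cdot(u-c_j)=o(r_j^5)$. This contradicts \eqref{onescale}.

\medskip
\noindent{\bf Step C.- The case $z_0\in\Sigma$.}
Now $\int_{Q_r}(|F|+|F\cdot u|)=o(\lambda(Q_r))$. Let $\Phi_j=r_j^{-3}|\int\phi_jF|$. Then \eqref{onescale} and Lemma \ref{net} give
\begin{equation}\label{final}
\gamma\,d_{j+3}\le C|c_j|\Phi_j+o(d_j),\qquad\Phi_j=o(d_j),\qquad\Phi_j\le C\beta_j .
\end{equation}
By \eqref{dd} and Lemma \ref{sums},
\begin{equation}\label{betasum}
\sum_{j\le J}\beta_j\le\sum_{j\le J}a_j+C\Big(\sum_{j\le J}\delta_j\Big)^{1/2}.
\end{equation}

Suppose first that $\sum_jd_j<\infty$. For large $N$ we have $\sum_ja_j=R_N<\infty$. By \eqref{delta} and \eqref{betasum}, $\sum_j\beta_j<\infty$, so $c_j$ is bounded by Lemma \ref{mean}. Then \eqref{final} gives $d_{j+3}=o(d_j)$. Hence $d_j$ decays faster than any geometric sequence. This contradicts the lower bound $d_j\ge cr_j^2$ of Lemma \ref{diff}(b).

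Suppose next that $\sum_jd_j=\infty$. For large $N=N_k$, let $J$ be the largest index with $W_J\le N$. Since $d_j\le C$, we have $W_J\ge N-C$, and $J\to\infty$ as $k\to\infty$. By Lemma \ref{sums}, $\sum_{j\le J}a_j=R_N=o(\sqrt N)$. By \eqref{delta}, $\sum_{j\le J}\delta_j=o(N)$. So \eqref{betasum} gives $\sum_{j\le J}\beta_j=o(\sqrt N)$. Sum \eqref{final} over $j\le J$ and use Lemma \ref{mean}:
\[
\gamma\,(N-C)\le C\Big(1+\sum_{j\le J}\beta_j\Big)^2+o(N)=o(N).
\]
This is impossible for large $k$. Hence $\gamma(z_0)\le0$.\qed

\section{Global existence of weak solutions}\label{sec:final}

\subsection{Strong compactness of the macroscopic fields}
For $L>0$, let $f_\e^L$ be given by \eqref{duh} with $t_1=0$, with initial datum $\min(f_0,L)$ and source $\min(S_\e,L)$. Then $0\le f^L_\e\le\min(f_\e,2e^{2T}L)$. The set $\{S_\e(t)>L\}$ has measure at most $\|f_0\|_{L^1}/L$. So \eqref{ui} and Lemma \ref{major} give
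\begin{equation}\label{trunc}
\sup_\e\sup_{t\le T}\|f_\e(t)-f_\e^L(t)\|_{L^1}\le\|(f_0-L)_+\|_{L^1}+\sup_\e\int_0^T\|(S_\e-L)_+\|_{L^1}\xrightarrow[L\to\infty]{}0 .
\end{equation}
We have
\[
\pa_tf_\e^L+v\cdot\nabla_xf_\e^L=\min(S_\e,L)-f_\e^L-\nabla_v\cdot((b_\e-v)f_\e^L).
\]
For fixed $L$, the functions $f_\e^L$, $\min(S_\e,L)$ and $(b_\e-v)f_\e^L$ are bounded in $L^2$ by \eqref{energy}. Lemma \ref{aver} and \eqref{trunc} show that $\int\psi f_\e\,dv\to\int\psi f\,dv$ in $L^1((0,T)\times\T^3)$ for every $\psi\in C_c^\infty(\R^3)$. By Lemma \ref{tight}, the same holds for $\psi=1$, $v$ and $|v|^2$. Along a subsequence,
\[
\rho_{f_\e}\to\rho\ \text{ a.e.},\qquad(U_{f_\e},T_{f_\e})\to(U_f,T_f)\ \text{ a.e. on }\{\rho>0\}.
\]

\subsection{Convergence of the local Maxwellian}
We conclude as in \cite{P,CY}. Since $T_f>0$ on $\{\rho>0\}$, we have $\cM(f_\e)\to\cM(f)$ almost everywhere on $\{\rho>0\}\times\R^3$. On this set the integrals converge too, because $\rho_{f_\e}\to\rho$ in $L^1$. On its complement, the integral of $\cM(f_\e)$ tends to zero. Scheff\'e's lemma and the continuity of translations in $L^1$ give
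\begin{equation}\label{Mconv}
\cM(f_\e)\to\cM(f)\quad\text{and}\quad S_\e\to\cM(f)\qquad\text{in }L^1((0,T)\times\Omega).
\end{equation}
Together with \eqref{dragconv}, this yields Definition \ref{def}(i) and (iii). Thus $(f,u)$ is a global weak solution.

\subsection{Proof of Theorem \ref{main}}
It remains to verify (i)--(iv).

\medskip
\noindent$\bullet$ {\bf Balance laws and continuity.}
Test the kinetic equation with $\chi(|v|/K)(1,v,|v|^2)$, where $\chi$ is the cutoff of Lemma \ref{net}, and let $K\to\infty$. This is allowed because $(1+|v|)|u-v|f\in L^1$ and $f,\cM(f)\in L^\infty_tL^1_2$. The collision terms vanish in the limit. We obtain conservation of mass and the identity for $M_2f$ in (ii), at every time by weak continuity and \eqref{mom} together with Lemma \ref{tight}. Adding the fluid equation tested with constant fields gives conservation of momentum.

Let $f^L$ be a weak-$*$ limit point of $f_\e^L$. By \eqref{uconv} and \eqref{Mconv}, it is a bounded solution of
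\[
\pa_tf^L+v\cdot\nabla_xf^L+\nabla_v\cdot((u-v)f^L)=\min(\cM(f),L)-f^L,\qquad0\le f^L\le f .
\]
Lemma \ref{cont} and the bound on $M_2f$ give $f^L\in C([0,T];L^1)$. By \eqref{trunc}, $f^L\to f$ in $L^\infty(0,T;L^1)$. Since $f$ is weakly continuous, it follows that $f\in C([0,T];L^1)$. As $M_2f$ is continuous, $f\in C([0,T];L^1_2)$.

Estimate \eqref{ui} passes to the weak limit. The $L^p$ bounds follow from the Hardy--Littlewood--P\'olya principle. This proves (i).

\medskip
\noindent$\bullet$ {\bf Energy inequality.}
By Lemma \ref{tight} and \eqref{uconv}, along a subsequence $E_\e(s)\to E(f,u)(s)$ for $s=0$ and for almost every $s>0$. Pass to the limit in \eqref{energy}, using weak lower semicontinuity and \eqref{dragconv}. This proves (ii).

\medskip
\noindent$\bullet$ {\bf Entropy inequality.}
The integrability of $f\ln f$ follows from \eqref{ui} as in Section \ref{sec:proofreg}. We have
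\[
H(f)=\int_\Omega\rr\big(f,e^{-|v|^2}\big)-M_2f+\int_\Omega f-\pi^{3/2}.
\]
Convexity and Lemma \ref{tight} therefore give $H(f(t))\le\liminf H(f_\e(t))$ for every $t$. The two dissipation terms in \eqref{entropy} are lower semicontinuous by \eqref{Mconv} and the joint convexity of $\rr$. Since $\rr(a,b)+\rr(b,a)=(a-b)(\ln a-\ln b)$, we obtain (iii).

\medskip
\noindent$\bullet$ {\bf Local energy inequality.}
The periodic kernel of $\Delta^{-1}\nabla\cdot$ is $O(|x|^{-2})$, so $p_\e\wto p$ in $L^2_tL^{4/3}_x$. The proof of Lemma \ref{lei} then applies with $u^r$, $p^r$ and $G^r$ replaced by zero. Since $g=0$ by Lemma \ref{tight}, the resulting inequality is (iv).\qed

\end{document}
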